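\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\title{Edge-b-coloring Trees by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A proper coloring is a b-coloring if every color appears on some vertex that has neighbors of all the other colors, and $b(G)$ is the largest number of colors in a b-coloring of $G$. Campos and Silva proved that, for a claw-free block graph $G$ with $n$ vertices and clique number $\omega<k$, one can decide whether $b(G)\ge k$ in time $O(\omega^4k^3n)$. These graphs are the line graphs of trees. We give a short proof of their theorem, in which the b-colorings are counted by inclusion--exclusion and one explicit recurrence takes the place of their flow networks, recolorings and compatibility conditions. The proof computes $b(G)$ itself in time $O(\omega^6n)$.
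\end{abstract}

\section{Introduction}

In a proper coloring of a graph $G$, a vertex \emph{realizes} its color if all the other colors appear on its neighbors. A color that is not realized can be eliminated, by moving each of its vertices to another class. The colorings that resist this operation, those in which every color is realized, are called \emph{b-colorings}. In particular, every coloring with $\chi(G)$ colors is one. The \emph{b-chromatic number} $b(G)$ is the largest number of colors in a b-coloring.

These notions are due to Irving and Manlove~\cite{IM99}, who showed that computing $b(G)$ is $\mathcal{NP}$-hard. Hardness is also known for bipartite graphs~\cite{KTV02}, chordal graphs~\cite{HLS12} and line graphs~\cite{CLM15}. Trees are easy: if $m(G)$ is the largest $k$ such that $k$ vertices have degree at least $k-1$, then $b(G)$ is $m(G)$ or $m(G)-1$, and one can tell which in polynomial time~\cite{IM99}. For line graphs of trees, in contrast, the difference $m(G)-b(G)$ is unbounded~\cite{Silva15}.

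Even so, Campos and Silva~\cite{CS18} proved that $b(G)\ge k$ can be decided in time $O(\omega^4k^3n)$ when $G$ is the line graph of a tree, $n=|V(G)|$ and $k>\omega=\omega(G)$. They first show, by recoloring arguments, that a set $W$ of vertices can realize distinct colors exactly when a network built from $W$ has a flow. They then maximize $|W|$ by dynamic programming, with two families of tables and two notions of compatibility between flows. Later, Jaffke, Lima and Lokshtanov~\cite{JLL21} solved the problem in time $n^{2^{O(w)}}$ on graphs of clique-width $w$. This covers all block graphs, although it does not give the bound above. Their tables classify the color classes by how they meet a cut and by what they still demand from the other side.

Both algorithms have to select a realizing vertex for each color and keep the selected colors distinct across the graph. Here we select nothing. By inclusion--exclusion, it is enough to count the colorings in which \emph{no} color of a given set $S$ is realized. This condition is checked separately at each edge of the tree, and it distinguishes only two kinds of colors. The count therefore satisfies a recurrence whose state is one bit and one integer. That alone gives a polynomial algorithm, and a short reduction of the instance brings the time down to $O(\omega^6n)$. The algorithm returns the number $b(G)$, not a coloring.

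The tools are classical. Inclusion--exclusion is well established in exponential-time coloring algorithms~\cite{BHK09}, and both \cite{CS18} and~\cite{JLL21} record how many colors are of each kind instead of which ones. In the reduction, leaving vertices of small degree to a final greedy step comes from~\cite{IM99}. The principle that many vertices of large degree force a b-coloring appears in~\cite{KTV02}, and with matching arguments in~\cite{CJ11}. What we contribute is the counting formulation and its recurrence, which we have not seen in the literature.

We now fix the terminology. A \emph{block graph} is a graph whose blocks are cliques, and it is \emph{claw-free} if it has no induced $K_{1,3}$, that is, if each vertex lies in at most two blocks. Such a graph $G$ is the line graph of a forest $T$ with $n$ edges and maximum degree $\omega$. To build $T$, take one vertex per block, and turn each vertex of $G$ into an edge that joins its two blocks, or joins its only block to a new leaf. This takes time linear in the size of $G$, which is $O(\omega n)$. From now on we color the edges of forests without isolated vertices, and $d(v)$ is the degree of $v$ in the forest. Each component is rooted at a leaf, so every edge has an \emph{upper} and a \emph{lower} end. The \emph{child edges} of a vertex are those that join it to its children.

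A \emph{$k$-coloring} of $T$ is a map from $E(T)$ to $[k]=\{1,\dots,k\}$ under which adjacent edges get different colors. The \emph{palette} of a vertex is the set of colors on the edges at that vertex. Thus an edge realizes its color exactly when the palettes of its two ends together cover $[k]$. Such an edge $uv$ must be \emph{dense}, meaning that $d(u)+d(v)\ge k+1$. No edge is dense when $k\ge2\omega$, and $b(G)\ge\chi(G)\ge\omega$. So it is enough to decide, for each $k$ with
\[
\omega<k<2\omega,
\]
whether $T$ has a b-coloring with exactly $k$ colors. We assume these inequalities throughout. In the next section we count these b-colorings, and in the last one we obtain the running time.

\section{Counting the b-colorings with $k$ colors}

Let $T$ be a forest with $n$ edges and maximum degree at most $\omega$, and let $\beta(T)$ be the number of $k$-colorings of $T$ that realize every color. For $S\subseteq[k]$, consider the $k$-colorings in which no color of $S$ is realized. Renaming colors shows that their number depends only on $s=|S|$, and we call it $N_s$. By inclusion--exclusion,
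\begin{equation}\label{eq:ie}
\beta(T)=\sum_{s=0}^{k}(-1)^s\binom{k}{s}N_s.
\end{equation}
Since $N_s$ is the product of the corresponding numbers for the components, we may compute it for one tree at a time.

Fix a set $S$ of size $s$. Let $u$ be a vertex with parent $v$, and let $T_u$ be the subtree formed by $u$ and its descendants. Suppose we are told the color $c$ of $uv$ and the palette $P$ of $v$, so that $c\in P\subseteq[k]$ and $|P|=d(v)$. A $k$-coloring of $T_u$ then determines the palettes at both ends of every edge of $T_u+uv$. We call it \emph{valid for $(c,P)$} if no child edge of $u$ has color $c$ and no edge of $T_u+uv$ realizes a color of $S$.

The \emph{type} of $(c,P)$ is the pair $(\varepsilon,a)=(|\{c\}\cap S|,\,|P\cap S|)$. Any two pairs of the same type differ by a permutation of $[k]$ that preserves $S$, so they have equally many valid colorings. We define:
\begin{itemize}
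\item[*] $g_u(\varepsilon,a)$: the number of $k$-colorings of $T_u$ that are valid for a given pair of type $(\varepsilon,a)$, or $0$ if no pair has this type.
\end{itemize}
The type $(\varepsilon,a)$ occurs exactly when $\varepsilon\le a\le s$ and $1-\varepsilon\le d(v)-a\le k-s$. The root is a leaf, so its palette is just $\{c\}$. Hence, for a tree in which $u$ is the child of the root,
\begin{equation}\label{eq:root}
N_s=s\,g_u(1,1)+(k-s)\,g_u(0,0).
\end{equation}

Below, $[z^i]$ extracts the coefficient of $z^i$, an empty product is $1$, and $\binom{x}{y}=0$ unless $0\le y\le x$.

\begin{theorem}\label{thm:rec}
Let $u$ have parent $v$, and let $(\varepsilon,a)$ be a type that occurs. Then
\begin{equation}\label{eq:rec}
g_u(\varepsilon,a)=\sum_{\substack{i,j\ge0\\ i+j=d(u)-1}} q_{ij}\;i!\,j!\;[z^i]\prod_{w}\bigl(g_w(0,i+\varepsilon)+z\,g_w(1,i+\varepsilon)\bigr),
\end{equation}
where $w$ ranges over the children of $u$ and
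\[
q_{ij}=\binom{s-\varepsilon}{i}\binom{k-s-1+\varepsilon}{j}-\varepsilon\binom{a-1}{s-1-i}\binom{d(v)-a}{k-s-j}.
\]
\end{theorem}
\begin{proof}
Fix a pair $(c,P)$ of type $(\varepsilon,a)$. We first choose the set $Q\subseteq[k]\setminus\{c\}$ of colors for the child edges of $u$, say with $i$ colors in $S$ and $j$ outside $S$. The first term of $q_{ij}$ is the number of such sets. We must discard those for which $uv$ realizes a color of $S$. This happens exactly when $\varepsilon=1$ and the set of colors missing at $u$ is contained in $P\setminus\{c\}$. The missing set then consists of $s-1-i$ of the $a-1$ colors of $P\setminus\{c\}$ in $S$, and of $k-s-j$ of the $d(v)-a$ colors of $P$ outside $S$. It determines $Q$, so the second term counts the discarded sets, and $q_{ij}$ sets remain.

Fix one of them. We choose the set $I$ of the $i$ children whose edges to $u$ get colors in $S$, and then assign the colors of $Q$ to the child edges in one of $i!\,j!$ ways. The palette of $u$ is $Q\cup\{c\}$, which has $i+\varepsilon$ colors in $S$. What is left is to color each $T_w$, independently, in a way that is valid for the color of $uw$ and this palette. There are $g_w(1,i+\varepsilon)$ ways if $w\in I$, and $g_w(0,i+\varepsilon)$ ways otherwise. Multiplying over $w$ and summing over $I$ gives the coefficient in~\eqref{eq:rec}.
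\qed
\end{proof}

The algorithm evaluates \eqref{eq:rec} from the leaves up, and then \eqref{eq:root} and~\eqref{eq:ie}. For instance, on a path with five edges and $k=3$, it finds $(N_0,N_1,N_2,N_3)=(48,26,14,6)$, and hence $\beta=48-78+42-6=6$.

\begin{proposition}\label{prop:ops}
The number $\beta(T)$ can be computed with $O(\omega^3n)$ additions, subtractions and multiplications of integers.
\end{proposition}
\begin{proof}
Tabulate the factorials and Pascal's triangle up to $k$, with $O(\omega^2)$ operations. Fix $s$ and $u$. There is one product in~\eqref{eq:rec} for each value $i+\varepsilon\in\{0,\dots,d(u)\}$, and expanding it takes $O(d(u)^2)$ operations. After that, each of the $O(\omega)$ entries of $g_u$ is a sum of $d(u)$ terms. So $g_u$ costs $O(\omega^2d(u))$ operations. Now sum over $u$ and over the $k+1\le2\omega$ values of $s$.
\qed
\end{proof}

When $T$ is the forest of $G$, all the integers involved have $O(n\log k)$ bits. We have therefore already shown that $b(G)$ can be computed in polynomial time.

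\section{Finding $b(G)$ in time $O(\omega^6n)$}

The only remaining issue is the length of the integers. We deal with it by showing that the count is needed only for forests with $O(\omega^2)$ edges.

\begin{proposition}\label{prop:core}
Let $T'$ be the forest formed by the dense edges of $T$ and the edges adjacent to them. Then $\beta(T)>0$ if and only if $\beta(T')>0$.
\end{proposition}
\begin{proof}
An edge that realizes its color in $T$ is dense, so it belongs to $T'$ together with all the edges adjacent to it. Thus a b-coloring of $T$ restricts to one of $T'$. Conversely, an edge outside $T'$ is not dense, so it is adjacent to at most $k-2$ edges. Thus a b-coloring of $T'$ extends greedily to $T$.
\qed
\end{proof}

\begin{lemma}\label{lem:many}
If $T$ has at least $3k$ dense edges, then $\beta(T)>0$.
\end{lemma}
\begin{proof}
For some $t$, there is a set $W$ of $k$ dense edges whose upper ends all have depth congruent to $t$ modulo $3$. Give the edges of $W$ distinct colors. Then visit the vertices $x$ in order of increasing depth, and color the uncolored child edges of $x$ as follows.
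\begin{itemize}
\item The depth of $x$ is not congruent to $t-1$. No child edge of a child of $x$ is colored yet, so we only have to avoid repeating a color at $x$, which is possible because $d(x)<k$. If $x$ is the lower end of an edge $vx\in W$, then its depth is congruent to $t+1$, and none of its $d(x)-1$ child edges is colored. In this case we begin by placing on them all the colors missing at $v$. There are $k-d(v)\le d(x)-1$ such colors, as $vx$ is dense. Now $vx$ realizes its color.

\item The depth of $x$ is congruent to $t-1$. No child edge of $x$ is colored yet. For a child $y$, let $L_y$ be obtained from $[k]$ by removing the color of the edge above $x$, if there is one, and the colors of the at most $\omega-1$ edges of $W$ below $y$ and incident with it. Each $L_y$ is nonempty, since $k>\omega$. The colors on $W$ are distinct, so the union of any two of these sets has at least $k-1\ge d(x)$ colors. Hence any $h$ of the sets have at least $h$ colors in their union. By Hall's theorem~\cite{Hall35} they have distinct representatives, and we color each $xy$ with the representative of $L_y$.
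\end{itemize}
The result is a $k$-coloring in which the edges of $W$ realize all $k$ colors.
\qed
\end{proof}

As usual, an arithmetic operation on integers of $O(\log n)$ bits takes constant time.

\begin{corollary}
The b-chromatic number of a claw-free block graph $G$ with $n$ vertices and clique number $\omega$ can be computed in time
\[
O\bigl(\omega n+\omega^6\min\{n,\omega^2\}\bigr)\subseteq O(\omega^6n).
\]
In particular, for every integer $k>\omega$, whether $b(G)\ge k$ can be decided in time $O(\omega^4k^3n)$.
\end{corollary}
\begin{proof}
Build the forest $T$, and test whether $\beta(T)>0$ for each $k$ with $\omega<k<2\omega$. Then $b(G)$ is the largest $k$ that passes the test, or $\omega$ if none does.

For a given $k$, find the dense edges and the forest $T'$ in time $O(n)$. If no edge is dense, the answer is ``no''. If at least $3k$ edges are dense, it is ``yes'' by Lemma~\ref{lem:many}. Otherwise $T'$ has $n'$ edges, where $1\le n'\le\min\{n,12\omega^2\}$, and by Proposition~\ref{prop:core} we must decide whether $\beta(T')=0$.

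Take the $n'$ smallest primes greater than $k$. The $h$-th prime is $O(h\log h)$ by Chebyshev's estimate~\cite{HW}, so these primes are $O(\omega^2\log\omega)$, and a sieve finds them in time $O(\omega^3)$. Their product exceeds $k^{n'}\ge\beta(T')$. Hence $\beta(T')=0$ if and only if it is zero modulo each of them. The computation of Proposition~\ref{prop:ops} uses no division, so it can be run modulo one such prime in time $O(\omega^3n')$. One value of $k$ therefore costs $O(n+\omega^3(n')^2)=O(n+\omega^5\min\{n,\omega^2\})$, and there are fewer than $\omega$ values.
\qed
\end{proof}

\end{document}
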